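\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\begin{document}
\sloppy
\title{Convergence of Gabor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an arbitrarily small perturbation of the lattice $\mathbb{Z}\times\mathbb{Z}$ turns the Gabor system of Gaussians into a Riesz basis with brackets in $L^2(\R)$, and that every Gabor frame of Gaussians contains such a basis. We also describe the admissible brackets and give a criterion of Muckenhoupt type.
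\end{abstract}

\maketitle

\section{Introduction}

We identify $\R^2$ with $\C$ and put $\cZ=\mathbb{Z}+i\mathbb{Z}$. For a discrete set $\Lambda\subset\C$ consider the Gabor system
$$
\cG_\Lambda=\{\gamma_\lambda\}_{\lambda\in\Lambda},\qquad \gamma_{x+iy}(t)=2^{1/4}e^{2\pi iyt}e^{-\pi(t-x)^2}.
$$
If it is complete and minimal, with biorthogonal system $\{g_\lambda\}$, then each $f\in L^2(\R)$ has a formal Gabor series $\sum_\lambda(f,g_\lambda)\gamma_\lambda$.

In 1946 Gabor \cite{Gab} proposed to expand signals without redundancy, using one Gaussian for each point of $\cZ$. This does not work as stated. The system $\cG_\cZ$ becomes complete and minimal after one point is removed \cite{Per}, but the expansions need not converge in $L^2(\R)$. They converge in the sense of distributions \cite{Jan}. For $\cZ$ and similar sets, Lyubarskii and Seip \cite{LS99} found a summation method; see also \cite{DK}, and \cite{Z} for a recent account of the lattice case. No system $\cG_\Lambda$ is a Riesz basis \cite{S92}. Belov \cite{B} proved that a Gabor series always determines $f$, and asked whether $f$ always lies in the closed span of the terms of its series. Baranov, Belov and Borichev \cite{BBB} showed that it does not, so some complete and minimal systems admit no linear summation method at all.

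We show that Gabor's proposal does work if the lattice is moved slightly and the terms are grouped. Let $\Lambda$ be split into finite non-empty {\it blocks} $\Lambda_n$, $n\ge1$. A complete and minimal system $\cG_\Lambda$ is a {\it basis with brackets} if
\begin{equation}\label{ser}
f=\sum_{n\ge1}\Bigl(\sum_{\lambda\in\Lambda_n}(f,g_\lambda)\gamma_\lambda\Bigr)\quad\text{in }L^2(\R)
\end{equation}
for every $f$. It is a {\it Riesz basis with brackets} if the outer series converges unconditionally. In that case $\|f\|^2$ is comparable to the sum of the squared norms of the brackets. Put $|x+iy|_\infty=\max(|x|,|y|)$.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a set $\Lambda=\{\lambda_w\}_{w\in\cZ}$ with $|\lambda_w-w|<\varepsilon$ such that $\cG_\Lambda$ is a Riesz basis with brackets in $L^2(\R)$. The blocks are $\{\lambda_w:|w|_\infty\le2\}$ and $\{\lambda_w:2^{n-1}<|w|_\infty\le2^n\}$, $n\ge2$.
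\end{theorem}

No point of the lattice is removed, and the perturbation is explicit: the points are pushed away from the borders between the blocks, see \eqref{move}. To our knowledge, no system of Gaussians with the property \eqref{ser} was known before. Such bases turn out to be plentiful.

\begin{theorem}\label{frames}
Every frame $\cG_\Sigma$ of $L^2(\R)$ contains a Riesz basis with brackets $\cG_\Lambda$. Every Riesz sequence $\cG_\Sigma$ is contained in a Riesz basis with brackets $\cG_\Lambda$.
\end{theorem}

For exponentials on an interval, Seip \cite{S95} proved the analogous statements, with ordinary Riesz bases, under strict density inequalities.

Next we determine which brackets are possible. We call a separated set $X\subset\C$ a {\it Cauchy set} if the matrix $\bigl(\frac1{x-y}\bigr)_{x\ne y}$, with zero diagonal, is bounded on $\ell^2(X)$. A {\it bounded perturbation} of $\cZ$ is a set $\{\lambda_w\}_{w\in\cZ}$ with $\sup|\lambda_w-w|<\infty$ and $\inf_{w\ne w'}|\lambda_w-\lambda_{w'}|>0$. It inherits any partition of $\cZ$.

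\begin{theorem}\label{brackets}
Let $\cZ$ be split into finite blocks, and let $X$ consist of the lattice points that are at distance one from another block. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$, some perturbation with $|\lambda_w-w|<\varepsilon$ generates a Riesz basis with these brackets.
\item[(ii)] Some bounded perturbation generates a Riesz basis with these brackets.
\item[(iii)] $X$ is a Cauchy set.
\end{enumerate}
\end{theorem}

Condition (iii) is geometric. Suppose that discs of radius $r\ge1$ centered on $X$ contain at least $cr$ points of $X$. Then, by the theorems of David \cite{Dav} and of Mattila, Melnikov and Verdera \cite{MMV}, (iii) means that $X$ lies on an Ahlfors regular curve. In general it amounts to linear growth together with a bound on Menger curvature; see \cite{Tol}. Our proofs do not use these descriptions.

Theorem \ref{main} is sharp in two respects, even if only conditional convergence is required.

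\begin{theorem}\label{sharp}
{\rm(a)} Let $1\le r_1<r_2<\dots$ be integers, and split $\cZ$ into the blocks $\{|w|_\infty\le r_1\}$ and $\{r_{n-1}<|w|_\infty\le r_n\}$, $n\ge 2$. If
\begin{equation}\label{lac}
\sup_{t\ge1}\#\{n:t\le r_n\le2t\}<\infty,
\end{equation}
then statement {\rm(i)} of Theorem \ref{brackets} holds. Otherwise no bounded perturbation generates a basis with these brackets.

{\rm(b)} A bounded perturbation with $\lambda_w-w\to0$ does not generate a basis with brackets, for any choice of blocks.
\end{theorem}

Finally, we describe the bases themselves. Let $\Lambda$ be a {\it Delone set}. This means that for some $\delta,R>0$ its points are at least $\delta$ apart and every disc of radius $R$ meets it. Fix $\rho\ge4R$. The {\it boundary} $B$ of a partition of $\Lambda$ is the set of $\lambda\in\Lambda$ that are within distance $\rho$ of a point of another block.

\begin{theorem}\label{A2}
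Let $\Lambda$ be a Delone set split into finite blocks, and suppose that $\#(B\cap D(\lambda,r))\gtrsim r$ for $\lambda\in B$, $r\ge1$. Then $\cG_\Lambda$ is a Riesz basis with these brackets if and only if $B$ is a Cauchy set and there is an entire function $G$, with simple zeros exactly at $\Lambda$, such that
\begin{equation}\label{muck}
\int_D|G(z)|^2e^{-\pi|z|^2}dm(z)\cdot\sum_{\lambda\in B\cap D}\frac{e^{\pi|\lambda|^2}}{|G'(\lambda)|^2}\lesssim r^2
\end{equation}
for all discs $D$ of radius $r\ge1$.
\end{theorem}

This is a counterpart of the $(A_2)$ description of Riesz bases of exponentials due to Pavlov \cite{Pav}; see also \cite{LS97}. The role of the real line is played by the boundary between the blocks. The lower bound on $B$ holds, for example, for partitions by dyadic squares or circles. Theorem \ref{crit} below gives a less explicit criterion without it.

Section 2 restates the problem for entire functions. In Section 3 we estimate the partial sums and prove Theorem \ref{A2}. The constructions are in Section 4.

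\textbf{Notations.} We write $U\lesssim V$ if $U\le CV$ with $C$ independent of the variables involved, and $U\asymp V$ if $U\lesssim V\lesssim U$. The closed disc with center $z$ and radius $r$ is $D(z,r)$, and $dm$ is area measure.

\section{Passage to the Fock space}

For a function $F$ on $\C$ put
$$
F^*(z)=|F(z)|e^{-\pi|z|^2/2},\qquad \|F\|^2=\int_\C (F^*)^2dm.
$$
The Fock space $\cF$ consists of the entire functions with $\|F\|<\infty$. Its reproducing kernel is $k_\lambda(z)=e^{\pi\bar\lambda z}$. The Bargmann transform \cite{Gro}, followed by the map $F\mapsto\overline{F(\bar z)}$, is an antiunitary operator from $L^2(\R)$ onto $\cF$. It sends $\gamma_\lambda$ to a unimodular multiple of $k_\lambda/\|k_\lambda\|$. We may therefore replace $\cG_\Lambda$ by $\{k_\lambda\}_{\lambda\in\Lambda}$.

The shifts $W_aF(z)=F(z+a)e^{-\pi\bar az-\pi|a|^2/2}$ satisfy $(W_aF)^*(z)=F^*(z+a)$. Hence, for entire $F$,
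\begin{equation}\label{mean}
F^*(z)^2\le C_r\int_{D(z,r)}(F^*)^2dm,
\end{equation}
and $F^*\le\|F\|$ for $F\in\cF$. The Weierstrass function $\sigma$ of $\cZ$ satisfies $\sigma^*(z)\asymp\dist(z,\cZ)$, and $\cZ\setminus\{0\}$ is a uniqueness set for $\cF$; see \cite{Per,B}.

Let $G$ be an entire function with simple zeros exactly at $\Lambda$. We put
$$
G_\lambda=\frac{G}{z-\lambda},\qquad m_\lambda=G_\lambda^*(\lambda),\qquad e_\lambda=\frac{G_\lambda}{m_\lambda},\qquad d\mu=(G^*)^2dm,
$$
and, for finite $A\subset\Lambda$,
$$
L_AF=\sum_{\lambda\in A}\frac{F(\lambda)}{G'(\lambda)}\,G_\lambda .
$$
If one of the functions $G_\lambda$ is in $\cF$, then all of them are, and $\{k_\lambda\}$ is minimal. If $\{k_\lambda\}$ is complete and minimal, then a function $G$ with $G_\lambda\in\cF$ exists \cite[Lemma 2.2]{B}, and $L_A$ is the adjoint of the partial sum operator over $A$.

Put $A_n=\Lambda_1\cup\dots\cup\Lambda_n$. By the Banach--Steinhaus theorem, a complete and minimal system is a basis with brackets if and only if $\sup_n\|L_{A_n}\|<\infty$. It is a Riesz basis with brackets if and only if $\|L_A\|$ is bounded over all finite unions $A$ of blocks.

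For $E\subset\Lambda$ let $\beta(E)\le\infty$ be the best constant in the inequality
$$
\Bigl\|\sum_{\lambda\in E}a_\lambda e_\lambda\Bigr\|\le\beta(E)\|a\|_{\ell^2}
$$
for finitely supported $a$. The main step is the following criterion.

\begin{theorem}\label{crit}
Let $\Lambda$ be a Delone set split into finite blocks, with boundary $B$. Then $\cG_\Lambda$ is a Riesz basis with these brackets if and only if $\beta(B)<\infty$ for some entire function $G$ with simple zeros exactly at $\Lambda$.
\end{theorem}

Note that completeness is not assumed here; it follows from the estimate on the boundary.

\section{Estimates of partial sums}

In this section $\Lambda$ is a Delone set, $G$ is as above, and constants may depend on $\delta$, $R$ and $\rho$.

\subsection{Preliminary lemmas}
For a separated set $X$ let $c(X)$ be the norm of the matrix $\bigl(\frac1{x-y}\bigr)_{x\ne y}$ on $\ell^2(X)$, and put
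$$
s(X)=\sup_{z\in\C}\sum_{x\in X}(1+|z-x|)^{-2}.
$$

\begin{lemma}\label{cauchy}
{\rm(a)} We have $\#(X\cap D(z,r))\le1+2c(X)r$ and $s(X)\lesssim\log(2+c(X))$, with a constant depending only on the separation of $X$.

{\rm(b)} A separated set lying in a bounded neighborhood of a Cauchy set is a Cauchy set.

{\rm(c)} Under condition \eqref{lac}, the set $X=\bigcup_n\{w\in\cZ:|w|_\infty=r_n\}$ is a Cauchy set.
\end{lemma}

\begin{proof}
(a) Let $N=\#(X\cap D(z,r))$. Summing over distinct points $x,y$ of this set, we get
$$
N(N-1)=\sum\frac{x-z}{x-y}-\sum\frac{y-z}{x-y}\le2c(X)rN.
$$
Hence $s(X)\lesssim\sum_{k\ge0}4^{-k}\min(4^k,1+2^kc(X))\lesssim\log(2+c(X))$.

(b) Let $Y$ be the separated set and $X$ the Cauchy set. Choose $p:Y\to X$ with $|p(y)-y|$ bounded. This map has bounded multiplicity. So $s(Y)<\infty$, and the matrix $\frac1{p(y)-p(y')}$, with zero entries where $p(y)=p(y')$, is bounded on $\ell^2(Y)$. It differs from the matrix $\frac1{y-y'}$ by $O((1+|y-y'|)^{-2})$, and the Schur test applies.

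(c) The part of the matrix that connects two horizontal or vertical lines of the lattice has norm at most an absolute constant. For parallel lines it is a convolution with $(j+ih)^{-1}$, $h\in\mathbb{Z}$, and these kernels have uniformly bounded symbols. For perpendicular lines its entries have modulus $(j^2+k^2)^{-1/2}$, and Hilbert's inequality applies. Each set $X_k=X\cap\{2^k\le|w|_\infty<2^{k+1}\}$ lies on a bounded number of lines and has $O(2^k)$ points. So the part connecting $X_k$ and $X_l$ has norm $O(1)$. For $|k-l|\ge2$ its Hilbert--Schmidt norm is $O(2^{-|k-l|/2})$. These bounds are summable in $k-l$.
\end{proof}

\begin{lemma}\label{local}
Let $\lambda\in\Lambda$, $G_\lambda\in\cF$ and $\max_{D(\lambda,R_0)}G_\lambda^*\ge c\|G_\lambda\|$ for some $c>0$. Then for every $R_1>0$
$$
G^*(z)\asymp\|G_\lambda\|\dist(z,\Lambda),\quad z\in D(\lambda,R_1),\qquad m_\nu\asymp\|G_\lambda\|,\quad\nu\in\Lambda\cap D(\lambda,R_1).
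$$
The constants depend only on $\delta$, $c$, $R_0$ and $R_1$.
\end{lemma}

\begin{proof}
Applying $W_\lambda$ and normalizing, we may assume that $\lambda=0$ and $\|G_\lambda\|=1$. Take any sequence of such functions $G^j$, with zero sets $\Lambda^j$, and any points $z_j\in D(0,R_1)$. Let $\nu_j$ be a point of $\Lambda^j$ nearest to $z_j$, and put $\Psi_j=G^j/(z-\nu_j)$. Along a subsequence, $z_j\to z_\infty$, the points $\nu_j$ converge, and $G^j$ converges locally uniformly. The limit is non-zero by the hypothesis, so $\Psi_j\to\Psi\not\equiv0$ locally uniformly. The function $\Psi_j$ has no zeros at distance less than $\delta/2$ from $z_j$. By the Hurwitz theorem, $\Psi(z_\infty)\ne0$. Thus no sequence $\Psi_j^*(z_j)$ tends to $0$ or to $\infty$, which proves both estimates.
\end{proof}

\begin{lemma}\label{twoweight}
Let $E\subset\Lambda$ and $\|e_\lambda\|\le\kappa$ for $\lambda\in E$. Then $c(E)\le C(\kappa)\beta(E)$, and for every disc $D=D(z_0,r)$
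\begin{equation}\label{test}
\mu(D)\sum_{\lambda\in E\cap D}m_\lambda^{-2}\le4\beta(E)^2r^2.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $E$ is finite. Let $F=\sum_Ea_\lambda e_\lambda$ and $\nu\in E$. The mean value of $F/G$ over the circle $|z-\nu|=\delta/2$ equals $\sum_{\lambda\ne\nu}\frac{a_\lambda}{m_\lambda(\nu-\lambda)}$. On this circle $G^*\gtrsim m_\nu$, by Lemma \ref{local}. So \eqref{mean} gives
$$
\sum_{\nu\in E}\Bigl|\sum_{\lambda\ne\nu}\frac{m_\nu}{m_\lambda}\cdot\frac{a_\lambda}{\nu-\lambda}\Bigr|^2\lesssim\sum_{\nu\in E}\int_{D(\nu,\delta)}(F^*)^2dm\lesssim\beta(E)^2\|a\|^2.
$$
Consider the matrices $T(\zeta)=\bigl((m_\nu/m_\lambda)^\zeta(\nu-\lambda)^{-1}\bigr)_{\nu\ne\lambda}$. Their norms depend only on $\re\zeta$. We have shown that $\|T(1)\|\lesssim\beta(E)$, and $-T(-1)$ is the transpose of $T(1)$. By the three lines theorem, $c(E)=\|T(0)\|\lesssim\beta(E)$.

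Now put $S=\sum m_\lambda^{-2}$, where here and in the next formula $\lambda$ runs over $E\cap D$. Then
$$
S\,G=(z-z_0)\sum\frac{e_\lambda}{m_\lambda}-\sum\frac{\lambda-z_0}{m_\lambda}\,e_\lambda .
$$
Taking norms over $D$, we get $S\mu(D)^{1/2}\le2r\beta(E)S^{1/2}$.
\end{proof}

\subsection{A single partial sum}
For a finite set $A\subset\Lambda$ let $\partial A$ be the set of $\lambda\in\Lambda$ such that $D(\lambda,\rho)$ meets both $A$ and $\Lambda\setminus A$. This set is finite. If $A$ is a union of blocks, then $\partial A\subset B$. The next two lemmas show that $\|L_A\|$ and $\beta(\partial A)$ control each other.

\begin{lemma}\label{nec}
If the functions $G_\lambda$ are in $\cF$ and $\|L_A\|\le K$, then $\beta(\partial A)\le C(K)$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K$. For $\lambda\in\partial A$ choose $\lambda'\in\Lambda\cap D(\lambda,\rho)$ so that exactly one of $\lambda$, $\lambda'$ is in $A$. Then $\lambda'\in\partial A$ as well. Put
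$$
H_\lambda=G_\lambda-G_{\lambda'}=\frac{\lambda-\lambda'}{z-\lambda'}\,G_\lambda .
$$
We have
\begin{equation}\label{proj}
G_\lambda=L_AH_\lambda\ \text{ if }\lambda\in A,\qquad G_\lambda=(I-L_A)H_\lambda\ \text{ if }\lambda\notin A.
\end{equation}
So $\|G_\lambda\|\le K_1\|H_\lambda\|$, where $K_1=K+1$. On the other hand, $|H_\lambda|\le|G_\lambda|/(2K_1)$ for $|z-\lambda|\ge R_0:=(2K_1+1)\rho$. Therefore
$$
\int_{D(\lambda,R_0)}(H_\lambda^*)^2dm\ge\frac{3}{4K_1^2}\|G_\lambda\|^2 .
$$
By the maximum principle for $W_\lambda H_\lambda$, at some point of the circle $|z-\lambda|=R_0$ we have $G_\lambda^*\ge H_\lambda^*\gtrsim\|G_\lambda\|$. Lemma \ref{local}, applied at $\lambda$ and at $\lambda'$, now gives
$$
\|G_\lambda\|\asymp m_\lambda\asymp m_{\lambda'}\asymp\|G_{\lambda'}\|.
$$
In particular, $e_\lambda$ and $h_\lambda=H_\lambda/m_\lambda$ have bounded norms. Hence
$$
h_\lambda^*(z)\lesssim\frac{\omega_\lambda(z)}{1+|z-\lambda|},\qquad\text{where }\ \omega_\lambda=e_\lambda^*+\mathbf{1}_{D(\lambda,2\rho)},\quad\int\omega_\lambda^2\,dm\lesssim1.
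$$
By the Cauchy--Schwarz inequality, $\|\sum a_\lambda h_\lambda\|^2\lesssim s(\partial A)\|a\|^2$ for $a$ supported on $\partial A$. Apply this to $\partial A\cap A$ and to $\partial A\setminus A$, and use \eqref{proj}. Together with Lemmas \ref{cauchy} and \ref{twoweight} this yields
$$
\beta(\partial A)^2\lesssim s(\partial A)\lesssim\log(2+c(\partial A))\lesssim\log(2+\beta(\partial A)).
$$
Since $\beta(\partial A)$ is finite, it is bounded by a constant.
\end{proof}

Fix a smooth non-negative partition of unity $\{\theta_\lambda\}_{\lambda\in\Lambda}$ such that $\theta_\lambda=1$ on $D(\lambda,\delta/4)$, $\theta_\lambda$ is supported in $D(\lambda,2R)$, and $|\nabla\theta_\lambda|\lesssim1$. Put $\chi_A=\sum_{\lambda\in A}\theta_\lambda$, and let $U_A$ be the $(2R+1)$-neighborhood of $\partial A$.

\begin{lemma}\label{suf}
If $\beta(\partial A)\le K$, then for every $F\in\cF$
$$
\|L_AF-\chi_AF\|^2\le C(K)\int_{U_A}(F^*)^2dm .
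$$
\end{lemma}

\begin{proof}
The function $(\chi_AF-L_AF)/G$ is smooth and tends to zero at infinity. Its $\bar\partial$-derivative is $F\bar\partial\chi_A/G$. Since $\rho\ge4R$, we have $\theta_\lambda\bar\partial\chi_A\equiv0$ unless $\lambda\in\partial A$. By the Cauchy--Green formula,
$$
\chi_AF-L_AF=G(z)\sum_{\lambda\in\partial A}\int\frac{\varphi_\lambda(\zeta)}{z-\zeta}\,dm(\zeta),\qquad\varphi_\lambda=\frac{\theta_\lambda F\,\bar\partial\chi_A}{\pi G}.
$$
Put $b_\lambda=\max_{D(\lambda,2R)}F^*$. By \eqref{mean}, $\sum_{\partial A}b_\lambda^2\lesssim\int_{U_A}(F^*)^2dm$. The support of $\varphi_\lambda$ is at distance at least $\delta/4$ from $\Lambda$, and $\|e_\lambda\|\le K$. So Lemma \ref{local} gives $|\varphi_\lambda|\lesssim b_\lambda/m_\lambda$. From the identity
$$
\frac1{z-\zeta}=\frac1{z-\lambda}+\frac{\zeta-\lambda}{(z-\lambda)(z-\zeta)}
$$
we get $\chi_AF-L_AF=\sum_{\partial A}a_\lambda e_\lambda+\sum_{\partial A}\psi_\lambda$, where
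$$
a_\lambda=m_\lambda\int\varphi_\lambda\,dm=O(b_\lambda),\qquad\psi_\lambda^*(z)\lesssim\frac{b_\lambda e_\lambda^*(z)}{1+|z-\lambda|}.
$$
The first sum has norm $O(\|b\|_{\ell^2})$ by the hypothesis. By the Cauchy--Schwarz inequality, the second has norm $O(s(\partial A)^{1/2}\|b\|_{\ell^2})$. Finally, $s(\partial A)\lesssim1$ by Lemmas \ref{twoweight} and \ref{cauchy}.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}
{\it Necessity.} Suppose that $\|L_A\|\le K$ for all finite unions $A$ of blocks. Let $a$ be finitely supported on $B$. Consider the blocks that meet the closed $\rho$-neighborhood of its support, and include each of them in $A$ independently with probability $1/2$. A point $\lambda$ of the support belongs to $\partial A$ with probability $p_\lambda\ge1/2$. Therefore
$$
\sum_\lambda a_\lambda e_\lambda=\mathbb{E}\sum_{\lambda\in\partial A}\frac{a_\lambda}{p_\lambda}\,e_\lambda ,
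$$
and Lemma \ref{nec} gives $\beta(B)\le2C(K)$.

{\it Sufficiency.} The set $B$ is non-empty, because $\chi_{\Lambda_1}$ is not constant. So $G_\lambda\in\cF$, and the system is minimal. By Lemma \ref{suf}, the operators $L_A$ are uniformly bounded over finite unions of blocks. As $n\to\infty$, we have $\chi_{A_n}\to1$ pointwise, and $U_{A_n}$ leaves every compact set. The same lemma then gives $L_{A_n}F\to F$ for all $F\in\cF$. In particular, $F=0$ if $F$ vanishes on $\Lambda$, so the system is complete.
\qed

\subsection{Proof of Theorem \ref{A2}}
Necessity follows from Theorem \ref{crit} and Lemma \ref{twoweight}.

For sufficiency we use the weighted theorem of Coifman and Fefferman \cite{CF} in its version for spaces of homogeneous type \cite{Aim,AH}. It states that the Hardy--Littlewood maximal operator $M$, and the maximal truncation $T_*$ of an $L^2$-bounded operator with a standard Calder\'on--Zygmund kernel, are bounded on $L^2(v)$ for every weight $v\in(A_2)$. By Lemma \ref{cauchy} and the hypothesis,
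$$
\#(B\cap D(\lambda,r))\asymp1+r,\qquad\lambda\in B,\ r>0.
$$
So the theorem applies to $B$ with counting measure and to the kernel $\frac1{\lambda-\nu}$. (To avoid atoms, one may work on $B\times[0,1]$.)

Put $v_\lambda=m_\lambda^2$ and $v(D)=\sum_{B\cap D}v_\lambda$. The Cauchy estimate for $W_\lambda G$ gives
\begin{equation}\label{mloc}
m_\lambda^2\lesssim\mu(D(\lambda,\delta/2)).
\end{equation}
With \eqref{muck} this shows that $v$ is an $(A_2)$ weight on $B$. Moreover, \eqref{muck} and the Cauchy--Schwarz inequality give
\begin{equation}\label{carl}
\mu(D(\lambda,5r))\lesssim(1+r)^2\Bigl(\sum_{\nu\in B\cap D(\lambda,r)}v_\nu^{-1}\Bigr)^{-1}\lesssim v(D(\lambda,r)),\qquad\lambda\in B,\ r>0.
\end{equation}

Let $\Phi(z)=\sum_{\nu\in B}\frac{c_\nu}{z-\nu}$, with $c$ finitely supported. By Theorem \ref{crit} it suffices to prove that $\int|\Phi|^2d\mu\lesssim\sum|c_\nu|^2v_\nu$. Put $d(z)=\dist(z,B)$ and $\Omega=\{d\ge\delta/4\}$. Since $G\Phi$ is entire, the integral over $D(\lambda,\delta/4)$, $\lambda\in B$, is at most a constant times the integral over $D(\lambda,\delta/2)\setminus D(\lambda,\delta/4)$. So we need only integrate over $\Omega$.

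Let $z\in\Omega$, $\lambda\in B$ and $|z-\lambda|\le2d(z)$. The terms of $\Phi(z)$ with $|\nu-\lambda|\le4d(z)$ contribute $O(Mc(\lambda))$. For the other terms, $\frac1{z-\nu}=\frac1{\lambda-\nu}+O\bigl(\frac{d(z)}{|\lambda-\nu|^2}\bigr)$. Thus
$$
|\Phi(z)|\le N(\lambda):=C\bigl(T_*c(\lambda)+Mc(\lambda)\bigr).
$$
For $t>0$ the set $\{z\in\Omega:|\Phi(z)|>t\}$ is bounded. It is covered by the discs $D(\lambda_z,d(z))$, where $z$ runs over this set and $\lambda_z$ is a point of $B$ nearest to $z$. At all points of $B$ in these discs, $N>t$. The Vitali covering lemma and \eqref{carl} give
$$
\mu\{z\in\Omega:|\Phi(z)|>t\}\lesssim\sum_{N(\lambda)>t}v_\lambda .
$$
Integrating against $t\,dt$, we obtain $\int_\Omega|\Phi|^2d\mu\lesssim\sum N(\lambda)^2v_\lambda\lesssim\sum|c_\lambda|^2v_\lambda$.
\qed

\section{Construction of bases}

\subsection{Perturbations of the lattice}
We look for a function $G$ that has the maximal growth only near the borders between the blocks. Functions of maximal growth on a sparse family of curves were used in \cite{ALS,BBK} to produce complete and minimal systems of unusual density.

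\begin{lemma}\label{model}
Let $X$ be a non-empty Cauchy set, $\Lambda$ a Delone set, and $G$ an entire function such that
\begin{equation}\label{size}
G^*(z)\asymp\frac{\dist(z,\Lambda)}{(1+\dist(z,X))^3},\qquad z\in\C.
\end{equation}
Then $\cG_\Lambda$ is a Riesz basis with brackets for every partition into finite blocks whose boundary lies in a bounded neighborhood of $X$.
\end{lemma}

\begin{proof}
Let $Y=\{\lambda\in\Lambda:\dist(\lambda,X)\le C_0\}$, where $C_0\ge R$ is so large that $B\subset Y$. Then $Y$ is a Cauchy set, $m_\lambda\asymp1$ on $Y$, and \eqref{size} holds with $Y$ in place of $X$. Given $z$, let $\nu$ be a point of $Y$ nearest to $z$. For $\lambda\in Y\setminus\{\nu\}$ we have $|z-\lambda|\ge|\nu-\lambda|/2$, and so
$$
\Bigl|\frac1{z-\lambda}-\frac1{\nu-\lambda}\Bigr|\le\frac{2|z-\nu|}{|\nu-\lambda|^2}.
$$
Since $\dist(z,\Lambda)\le\min(R,|z-\nu|)$, it follows that
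$$
\Bigl(\sum_{\lambda\in Y}c_\lambda G_\lambda\Bigr)^*(z)\lesssim\frac1{(1+|z-\nu|)^2}\Bigl(|c_\nu|+\Bigl|\sum_{\lambda\ne\nu}\frac{c_\lambda}{\nu-\lambda}\Bigr|+\sum_{\lambda\ne\nu}\frac{|c_\lambda|}{|\nu-\lambda|^2}\Bigr).
$$
We square, integrate over the points $z$ nearest to $\nu$, and sum over $\nu\in Y$. As $c(Y)$ and $s(Y)$ are finite, we get $\beta(Y)<\infty$. Now apply Theorem \ref{crit}.
\end{proof}

Let $Q_w$ be the unit square centered at $w\in\cZ$. We regard gradients as complex numbers, so that $\nabla=2\bar\partial$.

\begin{lemma}\label{pert}
Let $X$ be a non-empty Cauchy set, $d(z)=\dist(z,X)$ and $0<\varepsilon<1/4$. Put
\begin{equation}\label{move}
\lambda_w=w+\frac{3\varepsilon}{2\pi}\int_{Q_w}\frac{\nabla d}{1+\varepsilon d}\,dm,\qquad w\in\cZ.
\end{equation}
Then $|\lambda_w-w|<\varepsilon/2$, and \eqref{size} holds for $\Lambda=\{\lambda_w\}$ and some entire function $G$.
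\end{lemma}

\begin{proof}
The first claim is clear, since $|\nabla d|\le1$. Put $u=-3\log(1+\varepsilon d)$ and $V=-\bar\partial u/\pi$. Then $\eta_w:=\lambda_w-w=\int_{Q_w}V\,dm$, and $|V|\lesssim(1+d)^{-1}$. By Lemma \ref{cauchy}(a), for $r\ge1$,
$$
\int_{D(z,r)}\frac{dm}{1+d}\le\pi r^{3/2}+\sum_{x\in X\cap D(z,2r)}\int_{D(x,\sqrt r)}\frac{dm(\zeta)}{|\zeta-x|}\lesssim r^{3/2}.
$$
Summing over dyadic $r$, we obtain
\begin{equation}\label{sum}
\sup_{z\in\C}\int_\C\frac{|V(\zeta)|}{(1+|z-\zeta|)^2}\,dm(\zeta)<\infty .
\end{equation}
So the product
$$
G(z)=\sigma(z)\Bigl(1-\frac{\eta_0}z\Bigr)\prod_{w\in\cZ\setminus\{0\}}\Bigl(1-\frac{\eta_w}{z-w}\Bigr)e^{-\eta_w/w}
$$
converges and defines an entire function with simple zeros exactly at $\Lambda$.

Let $z\in Q_{w_0}$. The estimate of $\sigma$ gives $\sigma^*(z)\bigl|1-\frac{\eta_{w_0}}{z-w_0}\bigr|\asymp\dist(z,\Lambda)$. For $w\ne w_0$ we have $|\eta_w/(z-w)|\le1/4$. Expanding the logarithms and using \eqref{sum}, we get
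$$
\log\frac{G^*(z)}{\dist(z,\Lambda)}=-\re\sum_{w\in\cZ}\eta_w\Bigl(\frac{\mathbf{1}_{w\ne w_0}}{z-w}+\frac{\mathbf{1}_{w\ne0}}w\Bigr)+O(1),
$$
uniformly in $z$. Replace the term with index $w$ by $\int_{Q_w}V(\zeta)\bigl(\frac1{z-\zeta}+\frac1\zeta\bigr)dm(\zeta)$. The error is at most a constant times
$$
\Bigl(\frac1{(1+|z-w|)^2}+\frac1{(1+|w|)^2}\Bigr)\int_{Q_w}|V|\,dm,
$$
except for a bounded number of $w$ close to $z$ or to $0$, for which it is $O(1)$. By \eqref{sum} the total error is bounded. Since $u$ is Lipschitz and grows at most logarithmically, the Cauchy--Green formula gives
$$
-\int_\C V(\zeta)\Bigl(\frac1{z-\zeta}+\frac1\zeta\Bigr)dm(\zeta)=u(z)-u(0).
$$
Thus $G^*(z)\asymp\dist(z,\Lambda)e^{u(z)}$, which is \eqref{size}.
\end{proof}

\subsection{Proof of Theorems \ref{main}, \ref{brackets} and \ref{sharp}}
We begin with Theorem \ref{brackets}. Assume (iii), and take $\Lambda$ from Lemma \ref{pert}. A lattice path joining two different blocks meets $X$, so $B$ lies in a bounded neighborhood of $X$. Lemma \ref{model} gives (i). Clearly (i) implies (ii).

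Assume (ii), with $|\lambda_w-w|\le C_0$, and take $R=C_0+1$. Then $\rho>2C_0+1$, so $\lambda_w\in B$ for all $w\in X$. By Theorem \ref{crit} and Lemma \ref{twoweight}, $B$ is a Cauchy set. By Lemma \ref{cauchy}(b), so is $X$. This proves Theorem \ref{brackets}.

Theorem \ref{main} and the first statement of Theorem \ref{sharp}(a) now follow from Lemma \ref{cauchy}(b),(c).

For the rest of Theorem \ref{sharp}, let a bounded perturbation $\Lambda$ generate a basis with brackets, and take $C_0$ and $R$ as above. By Lemma \ref{nec}, $\sup_n\beta(\partial A_n)<\infty$.

In case (a), the sets $E_n=\{\lambda_w:|w|_\infty=r_n\}\subset\partial A_n$ are disjoint, and $\#E_n=8r_n$. Let $t\ge1$ and $D=D(0,3t+C_0+\delta)$. If $t\le r_n\le2t$, then the Cauchy--Schwarz inequality and \eqref{test} give
$$
\sum_{\lambda\in E_n}m_\lambda^2\ge(8t)^2\Bigl(\sum_{\lambda\in E_n}m_\lambda^{-2}\Bigr)^{-1}\gtrsim\mu(D).
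$$
By \eqref{mloc}, the sum of the left hand sides over all such $n$ is $O(\mu(D))$. This proves \eqref{lac}.

In case (b), choose $\nu_n\in\partial A_n$; then $\nu_n\to\infty$. The functions $W_{\nu_n}e_{\nu_n}$ are bounded in $\cF$, have modulus one at the origin, and vanish on $(\Lambda-\nu_n)\setminus\{0\}$. Since $\lambda_w-w\to0$, a subsequence converges locally uniformly to a non-zero function in $\cF$ that vanishes on $\cZ\setminus\{0\}$. This is impossible.
\qed

\subsection{Proof of Theorem \ref{frames}}
Let $D^+$ and $D^-$ denote the upper and lower Beurling densities. We use two results of Lyubarskii, Seip and Wallst\'en \cite{L,S92,SW}. If $\cG_\Sigma$ is a frame, then $\Sigma$ contains a separated set with $D^->1$. If $\cG_\Sigma$ is a Riesz sequence, then $\Sigma$ is separated and $D^+(\Sigma)<1$.

The next lemma is proved by matching moments, as in the atomization technique of Yulmukhametov \cite{Yul}. Our points must be taken from a given set, so there is a rounding error in each cell. We pass it on to the next cell, as in sigma-delta quantization \cite{DD}.

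\begin{lemma}\label{round}
Let $\Sigma_0\subset\Sigma_1$ be separated sets with $D^+(\Sigma_0)<1<D^-(\Sigma_1)$, and let $X$ be a non-empty Cauchy set. Then there are a Delone set $\Lambda$ with $\Sigma_0\subset\Lambda\subset\Sigma_1$ and an entire function $G$ satisfying \eqref{size}.
\end{lemma}

\begin{proof}
Let $\Lambda^0$ and $G^0$ be given by Lemma \ref{pert}. Denote the counting measure of a set $E$ by $[E]$, and put $\Sigma=\Sigma_1\setminus\Sigma_0$.

{\it Step 1. Fractional weights.} Tile the plane by half-open squares $q$, each composed of $\ell^2$ squares $Q_w$. Each $q$ contains exactly $\ell^2$ points of $\Lambda^0$. Fix $\ell$ and $\eta>0$ so that, for all $q$,
$$
\#(\Sigma_0\cap q)\le(1-\eta)\ell^2,\qquad\#(\Sigma_1\cap q)\ge(1+\eta)\ell^2.
$$
For $s\in\Sigma\cap q$ put $t_s=(\ell^2-\#(\Sigma_0\cap q))/\#(\Sigma\cap q)$. Since $\Sigma_1$ is separated, $t_s\in[c,1-c]$ for some fixed $c>0$. The measure $\tau=[\Sigma_0]+\sum t_s[s]$ has mass $\ell^2$ in each $q$.

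Group the squares $q$ into squares $S_1,S_2,\dots$ of side $T=N\ell$, with centers $z_j$. We number them along a spiral, so that consecutive squares share a side. Let
$$
p_j(z)=(1,\re\zeta,\im\zeta,\re\zeta^2,\im\zeta^2)\in\R^5,\qquad\zeta=(z-z_j)/T.
$$
Until $N$ is fixed, constants do not depend on it. The oscillation of $p_j$ on each $q\subset S_j$ is $O(1/N)$, so
\begin{equation}\label{mom}
\int_{S_j}p_j\,d(\tau-[\Lambda^0])=O(T^2/N).
\end{equation}
Each $q$ contains at least $2\eta\ell^2$ points of $\Sigma$, and the components of $p_j$ are linearly independent. Comparing with Riemann sums, we see that for large $N$ the matrix $H_j=\sum_{s\in\Sigma\cap S_j}p_j(s)p_j(s)^t$ satisfies $H_j\gtrsim T^2I$. For $b\in\R^5$ the weights $x_s=t_s+p_j(s)^tH_j^{-1}b$ satisfy
\begin{equation}\label{ctrl}
\sum_{s\in\Sigma\cap S_j}(x_s-t_s)p_j(s)=b.
\end{equation}
They lie in $[0,1]$ if $|b|\le c_1T^2$, with a fixed $c_1>0$.

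{\it Step 2. Rounding.} We construct by induction the sets $\Lambda\cap S_j$ and non-negative measures $\xi_j$ on $S_j$ of mass at most $5$, starting with $\xi_0=0$. Given $\xi_{j-1}$, consider the weights $x_s\in[0,1]$, $s\in\Sigma\cap S_j$, such that
$$
\int_{S_j}p_j\,d[\Sigma_0]+\sum_sx_sp_j(s)=\int_{S_j}p_j\,d[\Lambda^0]+\int p_j\,d\xi_{j-1}.
$$
By \eqref{mom}, this is equation \eqref{ctrl} with $|b|\lesssim T^2/N+1$. So such weights exist once $N$ is large, and we now fix $N$. They form a polytope, given by five linear equations in a cube. At a vertex of this polytope at most five of the $x_s$ lie in $(0,1)$. Choose a vertex and put
$$
\Lambda\cap S_j=(\Sigma_0\cap S_j)\cup\{s:x_s=1\},\qquad\xi_j=\sum_{0<x_s<1}x_s[s].
$$
Each $S_j$ contains at least $T^2-5$ points of $\Lambda$, so $\Lambda$ is a Delone set.

{\it Step 3. The entire function.} The real measures
$$
\omega_j=[\Lambda\cap S_j]-[\Lambda^0\cap S_j]+\xi_j-\xi_{j-1}
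$$
have uniformly bounded variation, are supported in $D(z_j,2T)$, and annihilate $1$, $z$ and $z^2$. Therefore
$$
U_j(z):=\int\log|z-\zeta|\,d\omega_j(\zeta)=O(|z-z_j|^{-3}),\qquad|z-z_j|\ge4T.
$$
So the series $U=\sum U_j$ converges, and $\Delta U=2\pi([\Lambda]-[\Lambda^0])$. Hence $\log|G^0|+U=\log|G|$ for an entire function $G$ with simple zeros exactly at $\Lambda$.

Fix $z$. The terms $U_j(z)$ with $|z-z_j|\ge4T$ have a bounded sum, and the number of the remaining terms is bounded. If $\dist(z,S_j)\le1$, then both $U_j$ and $U_{j+1}$ are among the remaining terms, and $\xi_j$ cancels. The other measures $\xi_j$ that occur contribute $O(1)$. Since $\Lambda$ and $\Lambda^0$ are Delone sets, we conclude that
$$
U(z)=\log\dist(z,\Lambda)-\log\dist(z,\Lambda^0)+O(1).
$$
Thus \eqref{size} passes from $G^0$ to $G$.
\end{proof}

If $\cG_\Sigma$ is a frame, let $\Sigma_0=\emptyset$ and let $\Sigma_1\subset\Sigma$ be a separated set with $D^-(\Sigma_1)>1$. If $\cG_\Sigma$ is a Riesz sequence, let $\Sigma_0=\Sigma$, and form $\Sigma_1$ by adding all points of $\frac14\cZ$ at distance at least $\frac14$ from $\Sigma$. Each point of $\Sigma$ excludes at most four points, so $D^-(\Sigma_1)\ge12$.

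In both cases apply Lemma \ref{round} with $X=\bigcup_{n\ge1}\{w\in\cZ:|w|_\infty=2^n\}$. Split $\Lambda$ into blocks by the squares $|z|_\infty=2^n$, discarding empty blocks. The boundary of this partition lies in a bounded neighborhood of $X$, and Lemma \ref{model} completes the proof.
\qed

\subsection{Concluding remarks}

1. A basis with brackets is a strong Markushevich basis, since \eqref{ser} places $f$ in the closed span of the terms of its series. So the property asked about in \cite{B}, which fails in general \cite{BBB}, holds for a complete and minimal subsystem of every Gaussian frame.

\medskip

2. A tensor product of Riesz bases with brackets is again such a basis. Hence, in every dimension $d$, an arbitrarily small perturbation of $\mathbb{Z}^{2d}$ generates a Riesz basis with brackets of Gaussians in $L^2(\R^d)$.

\medskip

3. All our arguments rely on analyticity, and we do not know the answer to the following question.

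\begin{question}
Does every non-zero Schwartz window generate a Gabor system that is a Riesz basis with brackets in $L^2(\R)$?
\end{question}

\end{document}
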